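\documentclass{amsart}

\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\HH}{\mathfrak H}
\newcommand{\D}{\mathfrak D}
\newcommand{\R}{\mathbb R}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\DeclareMathOperator*{\slim}{s-lim}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Nonabelian curl and Huygens' principle]{Huygens' principle and
scattering theory for the nonabelian analogue of the operator curl}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sevostyanov's theorem that the analogue of curl
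attached to a small nonabelian connection on $\R^3$ is unitarily equivalent
to curl. The proof rests on Hardy's inequality and Huygens' principle and
uses no resolvent estimates. It requires less decay of the connection and
gives an explicit smallness constant.
\end{abstract}

\maketitle

\section*{Introduction}

A connection $A$ on $\R^3$ determines covariant versions $\curl_A$ and
$\dv_A$ of the curl and the divergence. Because of curvature, $\curl_A$ need
not preserve $\Ker\dv_A$. Sevostyanov \cite{S} introduced the compression
$X_A$ of $\curl_A$ to this subspace and showed that it is unitarily
equivalent to $X_0$ for small $A$. Adapting a device used by Birman and
Solomyak for the Maxwell operator \cite{BS}, he included $X_A$ in an elliptic
operator $S_A$ and constructed unitary wave operators for the pair $S_0,S_A$
by Kato's method of smooth perturbations \cite{K}.

The operator $S_0$ is of massless Dirac type, and its perturbations by small
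matrix potentials are well understood (see \cite{C,DF}). The difficulty is
that $S_A-S_0$ is not local. In \cite{S}, which contains the only earlier
proof known to us, this difference is expanded into several dozen products.
They are treated by means of $L^p$ bounds for the inverse covariant Laplacian,
the resolvent estimates of Agmon and of Jensen and Kato, and five further
uniform resolvent bounds. The invariance principle then leads from $S_A$ back
to $X_A$.

We keep the operator $S_A$ and Kato's method, but need none of these tools.
The perturbation is written as a sum of three terms, and Hardy's inequality
shows that it factors through a single operator $Y$ independent of $A$
(Lemma \ref{form}). Although $Y$ is not local, the free evolution observed
through $Y$ still obeys Huygens' principle (Lemma \ref{huy}), and this gives
the only decay estimate that we use. The difference of the projectors onto
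$\Ker\dv_A$ and $\Ker\dv$ also factors through $Y$, which makes the passage to
$X_A$ immediate. We obtain all three theorems of \cite{S} under weaker
hypotheses. One point in their formulation, the choice of gauge in the wave
operators, requires care; see the remark after Theorem \ref{main}.

The general techniques are classical. The derivation of Huygens' principle
from the Radon transform follows Lax and Phillips \cite{LP}, and it is
standard to deduce local decay from this principle by cutting off the data
(see, for instance, \cite{Ko}). Hardy's inequality is used in
\cite[Section 8]{GW} to handle the projector onto covariant gradients.

\section{Setup}

Let $K$ be a compact semisimple Lie group with Lie algebra $\kk$, and let
$\g=\kk\otimes\mathbb C$. We give $\g$ the Hermitian product $(\cdot,\cdot)$
that equals minus the Killing form on $\kk$. For $\eta\in\kk$ the operator
$\ad\eta$ is skew-Hermitian with Hilbert--Schmidt norm $|\eta|$, so
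$|[\eta,\zeta]|\le|\eta||\zeta|$ for all $\zeta\in\g$. We write
$\mathcal H^i$ for the space of square integrable $\g$-valued $i$-forms on
$\R^3$, and $\Omega^i_c$ for the smooth compactly supported ones. One-forms
are identified with vector fields.

Let $A$ be a $\kk$-valued 1-form with curvature $F=dA+\frac12[A\wedge A]$.
Until Section \ref{ext}, connections and gauge transformations are smooth.
With $\nabla_j=\partial_j+\ad A_j$, put
$$
d_Au=\nabla u,\qquad \dv_A\omega=\nabla\cdot\omega,\qquad
\curl_A\omega=\nabla\times\omega
\qquad(u\in\Omega^0_c,\ \omega\in\Omega^1_c).
$$
The same symbols denote the closures of these operators, $\D(\cdot)$ denotes
the domain, and the index is dropped when $A=0$. Since
$[\nabla_j,\nabla_k]=\ad F_{jk}$,
\begin{equation}\label{curv}
\curl_Ad_Av=[*F,v],\qquad v\in\Omega^0_c.
\end{equation}
Let $P_A$ be the orthogonal projector onto $\Ker\dv_A\subset\mathcal H^1$, and
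let $Q_A=I-P_A$. The operator $X_A$ acts in $\Ker\dv_A$ by
$$
X_A=P_A\curl_A,\qquad \D(X_A)=\Ker\dv_A\cap\D(\curl_A).
$$

If $A$ is bounded, then $d_A$, $\dv_A$, $\curl_A$ are bounded perturbations of
$d$, $\dv$, $\curl$. Hence their domains do not depend on $A$, the operator
$\curl_A$ is selfadjoint, and $\dv_A=-d_A^*$. In particular,
\begin{equation}\label{hodge}
Q_A\mathcal H^1=\overline{d_A\Omega^0_c}.
\end{equation}

A gauge transformation $g:\R^3\to K$ acts unitarily on $\mathcal H^i$ through
$\Ad g$. It sends $A$ to $g\circ A=-dg\,g^{-1}+\Ad g(A)$, which has curvature
$g\circ F=\Ad g(F)$. By the Leibniz rule,
\begin{equation}\label{gauge}
d_{g\circ A}=gd_Ag^{-1},\qquad \dv_{g\circ A}=g\dv_Ag^{-1},\qquad
\curl_{g\circ A}=g\curl_Ag^{-1}.
\end{equation}
Consequently $P_A$ and $X_A$ transform in the same way.

\section{A criterion for unitary equivalence}

We shall use the following time-dependent special case of Kato's theorem on
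small smooth perturbations \cite{K}; see also \cite[Section XIII.7]{RS4}. The
standard proof is included for completeness.

\begin{proposition}\label{kato}
Let $T_0$ and $T=T_0+B$ be selfadjoint operators in a Hilbert space $\HH$,
with $B$ bounded, and let $Y$ be a bounded operator from $\HH$ to a Hilbert
space $\HH'$. Suppose that for all $t\in\R$ and $\psi,\psi'\in\HH$
$$
\|Ye^{-itT_0}Y^*\|\le k(t),\qquad
|\langle B\psi,\psi'\rangle|\le\mu\|Y\psi\|\|Y\psi'\|,
$$
where $\kappa=\int_\R k(t)\,dt<\infty$ and $\mu\kappa<1$. Then
\begin{equation}\label{smooth}
\int_\R\|Ye^{-itT_0}\psi\|^2dt\le\kappa\|\psi\|^2,
\end{equation}
the limits $W_\pm=\slim_{t\to\pm\infty}e^{itT}e^{-itT_0}$ exist and are
unitary, and $T=W_\pm T_0W_\pm^{-1}$.
\end{proposition}

\begin{proof}
For $f\in C_c(\R,\HH')$, Young's inequality gives
$$
\Big\|\int e^{itT_0}Y^*f(t)\,dt\Big\|^2
\le\iint k(\tau-t)\|f(t)\|\|f(\tau)\|\,dt\,d\tau\le\kappa\|f\|_{L^2}^2,
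$$
and (\ref{smooth}) follows by duality. The hypothesis on $B$ means that
$B=Y^*MY$ with $\|M\|\le\mu$. By Duhamel's formula, the bounded function
$y(t)=\|Ye^{-itT}\psi\|$ therefore satisfies
$$
y(t)\le\|Ye^{-itT_0}\psi\|+\mu\int_{-N}^Nk(t-\tau)y(\tau)\,d\tau,
\qquad |t|\le N.
$$
Taking norms in $L^2(-N,N)$ and letting $N\to\infty$, we get
$\|y\|_{L^2(\R)}\le c\|\psi\|$ with $c=\sqrt\kappa/(1-\mu\kappa)$. Now put
$W(t)=e^{itT}e^{-itT_0}$. For $t_1<t_2$,
\begin{align*}
|\langle(W(t_2)-W(t_1))\psi,\psi'\rangle|
&=\Big|\int_{t_1}^{t_2}\langle Be^{-itT_0}\psi,e^{-itT}\psi'\rangle\,dt\Big|\\
&\le\mu c\|\psi'\|\Big(\int_{t_1}^{t_2}\|Ye^{-itT_0}\psi\|^2dt\Big)^{1/2}.
\end{align*}
So $W(t)$ has strong limits as $t\to\pm\infty$. Exchanging $T$ and $T_0$ in
this estimate, we see that $W(t)^{-1}$ has strong limits too. These limits are
isometries inverse to $W_\pm$, so $W_\pm$ are unitary. Finally,
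$e^{i\tau T}W(t)=W(t+\tau)e^{i\tau T_0}$ gives
$e^{i\tau T}W_\pm=W_\pm e^{i\tau T_0}$.
\end{proof}

\section{The elliptic extension $S_A$ and the operator $G_A$}

From now on $\HH=\mathcal H^1\oplus\mathcal H^0$, with elements written
$\psi=(\omega,u)$, $\psi'=(\omega',u')$. The elliptic extension of $X_A$
introduced in \cite{S} is
$$
S_A=\begin{pmatrix}P_A\curl_AP_A&-d_A\\ \dv_A&0\end{pmatrix}.
$$
We take it on the domain where all its entries are defined:
$$
\D(S_A)=\{(\omega,u):\ P_A\omega\in\D(\curl_A),\ \omega\in\D(\dv_A),\
u\in\D(d_A)\}.
$$
It is symmetric, and $S_{g\circ A}=gS_Ag^{-1}$ by (\ref{gauge}).

To describe the nonlocal part of $S_A$ we need to recover $v$ from $d_Av$.
Put $\rho(x)=(1+|x|^2)^{-1/2}$. Hardy's inequality \cite[Section X.2]{RS2}
states that $\||x|^{-1}v\|\le2\|dv\|$ for $v\in\Omega^0_c$. If
$|A|\le\rho/4$, it gives
$$
\|\rho v\|\le2\|dv\|\le2\|d_Av\|+\tfrac12\|\rho v\|.
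$$
By (\ref{hodge}), for such $A$ there is a unique bounded operator
$G_A:\mathcal H^1\to\mathcal H^0$ with
\begin{equation}\label{G}
G_AP_A=0,\qquad G_Ad_Av=\rho v\quad(v\in\Omega^0_c).
\end{equation}
Moreover, $\|G_A\|\le4$ and $\|G_0\|\le2$.

\section{Huygens' principle for the unperturbed operator $S_0$}

We use the Fourier transform $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. The
symbol of $Q_0$ is the projector onto the direction of $\xi$, and the symbol
of $S_0$ is the Hermitian matrix
$$
\sigma(\xi):(\omega,u)\mapsto i(\xi\times\omega-\xi u,\ \xi\cdot\omega),
\qquad \sigma(\xi)^2=|\xi|^2.
$$
Since $|\xi\times\omega|^2+|\xi\cdot\omega|^2=|\xi|^2|\omega|^2$, the domain
$\D(S_0)$ is the Sobolev space $W^1_2$, and $S_0$ is selfadjoint. Define
$Z:\HH\to\HH'=\HH\oplus\mathcal H^1\oplus\mathcal H^0$ by
$$
Z\psi=(\psi,\ P_0\omega,\ G_0\omega).
$$
Clearly $\|Z\|^2\le6$. Let $\chi_R$ be the indicator function of the ball
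$|x|<R$.

\begin{lemma}\label{huy}
If $|t|\ge2R$, then $\chi_RZe^{-itS_0}Z^*\chi_R=0$.
\end{lemma}

\begin{proof}
Let $f=(f_1,f_2,f_3)\in\HH'$ be smooth with compact support in the ball. Then
$Z^*f=f_1+(P_0f_2+G_0^*f_3,0)$. By (\ref{G}) we have $P_0G_0^*f_3=0$ and
$-\dv G_0^*f_3=\rho f_3$, so the Fourier transform of $G_0^*f_3$ is
$i\xi|\xi|^{-2}\widehat{\rho f_3}$. Write $\xi=\lambda\theta$, where
$\theta\in S^2$ and $\lambda\ne0$ may have either sign. Then
\begin{equation}\label{slice}
\lambda\,\widehat{Z^*f}=\lambda\hat f_1+
\big(\lambda\hat f_2-\lambda\theta(\theta\cdot\hat f_2)
+i\theta\,\widehat{\rho f_3},\ 0\big),
\end{equation}
all transforms being evaluated at $\lambda\theta$.

Fix $\theta$. For a test function $\phi$ in the ball,
$\lambda\mapsto\hat\phi(\lambda\theta)$ is the one-dimensional Fourier
transform of $p\mapsto\int_{x\cdot\theta=p}\phi$, which is a test function in
$(-R,R)$. The coefficients in (\ref{slice}) are polynomials in $\lambda$, and
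multiplication by $\lambda$ corresponds to $-i\partial_p$. Hence (\ref{slice})
is the Fourier transform of a test function $f_\theta(p)$ in $(-R,R)$.

Let $h$ be another element of the same kind as $f$. We have
$e^{-it\sigma(\lambda\theta)}=\sum_\pm e^{\mp it\lambda}\pi_\pm(\theta)$,
where $\pi_\pm(\theta)=\frac12(1\pm\sigma(\theta))$, and
$\int_{\R^3}d\xi=\frac12\int_{S^2}\int_\R\lambda^2\,d\lambda\,d\theta$.
Plancherel's theorem, first on $\R^3$ and then on $\R$, gives
$$
\langle e^{-itS_0}Z^*f,Z^*h\rangle=\frac1{8\pi^2}\sum_\pm\int_{S^2}\int_\R
\big(\pi_\pm(\theta)f_\theta(p\mp t),\,h_\theta(p)\big)\,dp\,d\theta .
$$
For $|t|\ge2R$ the integrand vanishes. The lemma follows by density.
\end{proof}

Now fix $s>2$ and put
$$
w=\rho^{s/2},\qquad Y=wZ.
$$

\begin{corollary}\label{decay}
We have $\|Ye^{-itS_0}Y^*\|\le k(t)$, where $k(t)=12(1+t^2/4)^{-s/4}$ and
$\int_\R k(t)\,dt\le48s/(s-2)$.
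\end{corollary}

\begin{proof}
Let $E=Ze^{-itS_0}Z^*$ and $\chi=\chi_{|t|/2}$. By Lemma \ref{huy},
$$
Ye^{-itS_0}Y^*=wEw=w(1-\chi)Ew+w\chi E(1-\chi)w.
$$
Here $\|E\|\le6$, $w\le1$ and $w(1-\chi)\le(1+t^2/4)^{-s/4}$. Finally,
$\int_\R k\le48\int_0^\infty\min(1,\tau^{-s/2})\,d\tau=48s/(s-2)$.
\end{proof}

\section{Scattering theory for the operators $S_A$}

We can now state the main theorem.

\begin{theorem}\label{main}
Let $s>2$ and $C=(s-2)/(400s)$. Suppose that for some gauge transformation $g$
\begin{equation}\label{small}
|g\circ A|\le C\rho^{s},\qquad |g\circ F|\le C\rho^{s+1}
\end{equation}
almost everywhere. Then

(i) $S_A$ is selfadjoint, and $\D(S_A)=g^{-1}\D(S_0)$.

(ii) The wave operators
$$
W_\pm=\slim_{t\to\pm\infty}e^{itS_A}g^{-1}e^{-itS_0}
=g^{-1}\slim_{t\to\pm\infty}e^{itS_{g\circ A}}e^{-itS_0}
$$
exist, are unitary, and satisfy $S_A=W_\pm S_0W_\pm^{-1}$.
\end{theorem}

\begin{remark}
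In \cite{S} it is assumed that $|g\circ A|<C\rho^r$ and
$|g\circ F|<C\rho^{2r}$ for some $r>3$ and an unspecified small $C$. With
$C=1/1200$ this implies (\ref{small}) for $s=3$, whatever the value of $r$.

The wave operators are printed in \cite{S} without the factor $g^{-1}$, and
$A$ is then assumed to be in the gauge in which the bounds hold. That is the
case $g=1$ of (ii). In an arbitrary gauge the factor cannot be omitted, since
the limits may then fail to exist; an example is given at the end of the paper.
\end{remark}

Since $S_{g\circ A}=gS_Ag^{-1}$, it is enough to prove the theorem for $g=1$,
which we assume for the rest of this section. As $C<1/400$, the operator $G_A$
is defined. Introduce the multiplication operators
$a,b:\mathcal H^0\to\mathcal H^1$ and $V:\HH\to\HH$ by
$$
av=\rho^{-1}[A,v],\qquad bv=\rho^{-1}[*F,v],\qquad
V=-i\sum_{j=1}^3\sigma(e_j)\ad A_j.
$$
Thus $S_0+V$ is obtained from $S_0=-i\sum_j\sigma(e_j)\partial_j$ on replacing
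$\partial_j$ by $\nabla_j$. The matrices $\sigma(e_j)$ are unitary and
$s-1>s/2$, so (\ref{small}) gives the pointwise bounds
\begin{equation}\label{abV}
|a|\le Cw,\qquad |b|\le Cw^2,\qquad |V|\le2Cw^2.
\end{equation}

\begin{proof}[Proof of part (i) of Theorem \ref{main}]
By (\ref{curv}) and (\ref{G}), $\curl_A=bG_A$ on $d_A\Omega^0_c$. As $\curl_A$
is closed, (\ref{hodge}) shows that $Q_A\mathcal H^1\subset\D(\curl_A)$ and
$\curl_AQ_A=bG_A$. In particular, $P_A\omega\in\D(\curl_A)$ if and only if
$\omega\in\D(\curl_A)=\D(\curl)$. Hence $\D(S_A)=\D(S_0)$.

Taking adjoints gives $Q_A\curl_A\subset G_A^*b^*$. So on $\D(\curl)$
$$
\curl_A-P_A\curl_AP_A=\curl_AQ_A+Q_A\curl_AP_A=bG_A+G_A^*b^*P_A.
$$
Therefore $S_A=S_0+B$, where $B$ is the bounded operator given by
\begin{equation}\label{B}
\langle B\psi,\psi'\rangle=\langle V\psi,\psi'\rangle
-\langle bG_A\omega,\omega'\rangle-\langle P_A\omega,bG_A\omega'\rangle.
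\end{equation}
Since $S_A$ and $S_0$ are symmetric, so is $B$, and $S_A$ is selfadjoint.
\end{proof}

For part (ii) we compare $P_A$ and $G_A$ with $P_0$ and $G_0$.

\begin{lemma}\label{form}
For all $\psi,\psi'\in\HH$,
\begin{gather}
\|(P_A-P_0)\omega\|\le5C\|Y\psi\|,\qquad
\|(G_A-G_0)\omega\|\le20C\|Y\psi\|,\label{PG}\\
|\langle B\psi,\psi'\rangle|\le8C\|Y\psi\|\|Y\psi'\|.\label{BY}
\end{gather}
\end{lemma}

\begin{proof}
The operator $Q_0+aG_0$ vanishes on $\Ker\dv$ and sends $dv$ to $d_Av$ for
$v\in\Omega^0_c$. Also, $P_0d_Av=P_0[A,v]=P_0aG_Ad_Av$. By (\ref{hodge}) and
(\ref{G}), these observations imply
$$
P_A(Q_0+aG_0)=0,\qquad G_A(Q_0+aG_0)=G_0,\qquad P_0Q_A=P_0aG_A.
$$
The adjoint of the third identity is $Q_AP_0=G_A^*a^*P_0$. Using also
$G_A=G_AQ_A$, we obtain
\begin{align*}
P_A-P_0&=P_AQ_0-Q_AP_0=-P_A\,aG_0-G_A^*\,a^*P_0,\\
G_A-G_0&=G_A(P_0-aG_0)=G_AG_A^*\,a^*P_0-G_A\,aG_0.
\end{align*}
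By (\ref{abV}) and the definition of $Y$, both $\|aG_0\omega\|$ and
$\|a^*P_0\omega\|$ are at most $C\|Y\psi\|$. Since $\|G_A\|\le4$, this proves
(\ref{PG}).

As $w\le1$ and $20C\le1$, it follows that $\|wP_A\omega\|$ and
$\|wG_A\omega\|$ are at most $2\|Y\psi\|$. We also have
$\|w\psi\|\le\|Y\psi\|$. By (\ref{abV}), the three terms of (\ref{B}) are then
bounded by $2C$, $2C$ and $4C$ times $\|Y\psi\|\|Y\psi'\|$, respectively.
\end{proof}

\begin{proof}[Proof of part (ii) of Theorem \ref{main}]
Apply Proposition \ref{kato} with $T_0=S_0$ and $T=S_A$. Its hypotheses hold
by Corollary \ref{decay} and (\ref{BY}), because
$\mu\kappa\le8C\cdot48s/(s-2)=384/400<1$.
\end{proof}

\section{Scattering theory for the operators $X_A$}

We regard $\Ker\dv_A$ as a subspace of $\HH$, with orthogonal projector
$\Pi_A\psi=(P_A\omega,0)$.

\begin{theorem}\label{mainX}
Under the hypotheses of Theorem \ref{main}, $X_A$ is selfadjoint and is the
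part of $S_A$ in $\Ker\dv_A$. The operators
$U_\pm=P_AW_\pm P_0:\Ker\dv\to\Ker\dv_A$ are unitary, and
$X_A=U_\pm\curl U_\pm^{-1}$.
\end{theorem}

\begin{proof}
Again we may take $g=1$. Since $\dv_AP_A=0$ and $P_Ad_A=0$, the projector
$\Pi_A$ preserves $\D(S_A)$ and commutes with $S_A$. The part of $S_A$ in its
range is $X_A$, which is therefore selfadjoint. Likewise $\Pi_0$ commutes with
$S_0$, and $X_0=\curl$ on $\Ker\dv$. Hence
$$
\|(\Pi_AW_\pm-W_\pm\Pi_0)\psi\|
=\lim_{t\to\pm\infty}\|(\Pi_A-\Pi_0)e^{-itS_0}\psi\|.
$$
By (\ref{PG}) and (\ref{smooth}), the function of $t$ on the right is square
integrable, so its limits are zero. Thus $\Pi_AW_\pm=W_\pm\Pi_0$, and the
unitary operators $W_\pm$ map $\Ker\dv$ onto $\Ker\dv_A$. It remains to
restrict the identity $S_A=W_\pm S_0W_\pm^{-1}$ to $\Ker\dv_A$.
\end{proof}

\section{An extension to Sobolev connections}\label{ext}

The last theorem of \cite{S} allows connections and gauge transformations that
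are not smooth. The same proof covers them.

\begin{theorem}
Theorems \ref{main} and \ref{mainX} remain true if $g$ is weakly
differentiable and the coefficients of $A$ and $dg\,g^{-1}$ belong to
$W^1_{2,loc}(\R^3)$.
\end{theorem}

\begin{proof}
By the Leibniz rule and the embedding $W^1_{2,loc}\subset L^6_{loc}$, the
connection $g\circ A$ is again in $W^1_{2,loc}$ and has curvature $\Ad g(F)$.
Apart from this, smoothness was used only for (\ref{gauge}), and for
(\ref{curv}) with $A$ bounded.

Let $\mathcal C$ be the space of bounded compactly supported forms with
coefficients in $W^1_2$. The mollifications of such a form converge to it in
$W^1_2$, and also boundedly almost everywhere, with supports in a fixed compact
set. Since $A\in L^2_{loc}$, they converge in the graph norms. So $\mathcal C$
is a core for $d_A$, $\dv_A$ and $\curl_A$, on which these operators are given
by their differential expressions, and the same holds for $g\circ A$. Both $g$
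and $g^{-1}$ preserve $\mathcal C$, so the Leibniz rule gives (\ref{gauge}).
If $A$ is bounded, then $d_A\Omega^0_c\subset\mathcal C$, and the Leibniz rule
gives (\ref{curv}).
\end{proof}

\begin{remark}
Here is the example showing that $g^{-1}$ is needed in the definition of
$W_\pm$. Take $0\ne\eta\in\kk$, $A=\eta\,dx_1$ and $g=\exp(x_1\eta)$, so that
$g\circ A=0$. Restrict to forms with values in an eigenspace of $\ad\eta$ with
eigenvalue $i\alpha\ne0$. There $S_A=g^{-1}S_0g$ has symbol
$\sigma(\xi+\alpha e_1)$. Hence $L=\cos S_A-\cos S_0$ has the scalar symbol
$\cos|\xi+\alpha e_1|-\cos|\xi|$, so it is nonzero and commutes with $S_0$. If
$\psi_t=e^{itS_A}e^{-itS_0}\psi$ converges as $t\to+\infty$ or as
$t\to-\infty$, then
$$
2\|L\psi\|=2\|Le^{-itS_0}\psi\|
\le\|\psi_t-\psi_{t-1}\|+\|\psi_t-\psi_{t+1}\|\to0.
$$
Thus neither limit exists when $L\psi\ne0$.
\end{remark}

\end{document}
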